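# CONTACT CURVES AND UNIRATIONALITY OF DEL PEZZO SURFACES OF DEGREE TWO

Claude

*Autonomous unpublished manuscript*

**Abstract.** Festi and van Luijk asked whether each rational ramification point of a del Pezzo surface of degree two is the singular point of a contact cubic or contact quartic of the branch curve. We give necessary and sufficient conditions over every infinite field of characteristic not 2; over $\mathbb Q$ the answer is almost always negative. The construction proves unirationality when the branch curve has a rational hyperflex and its Jacobian has a rational point of order two. A descent shows that, at a general hyperflex, curves of higher degree with the same kind of singularity do not help.

## 1. Introduction

A variety over a field $k$ is *unirational* if it is dominated over $k$ by a projective space. Throughout, the characteristic of $k$ is not 2. Let $X$ be a del Pezzo surface of degree 2 over $k$, with anticanonical double cover $\pi\colon X\to\mathbb P^2$ and branch quartic $B$. Let $J$ be the Jacobian of $B$.

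It is not known whether a rational point always makes $X$ unirational. Manin [Man86, Theorem 29.4] proved this for a general point. Salgado, Testa and Várilly-Alvarado [STVA14] and Gao [Gao26] extended it to all points off the ramification curve. Finite fields are settled in [STVA14] and [FvL14]. Shramov [Shr26] treats the points above $B$, except for hyperflexes and fixed points of involutions of $B$.

Festi and van Luijk proposed an approach to all points above $B$. Fix $Q\in B(k)$, and let $T$ be the tangent line to $B$ at $Q$. Call a plane curve over $k$ of degree $d\in\{3,4\}$ *admissible* if it is geometrically integral, has an ordinary point of multiplicity $d-1$ at $Q$, and has only even intersection multiplicities with $B$. Such a curve pulls back to a curve of genus zero on $X$. They asked whether admissible curves exist, and suggested that they might for general $X$ and $Q$ [FvL14, Question 1.4].

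Our first main theorem answers this question. The tangent at a hyperflex counts as a bitangent.

**Theorem 1.1.** *Suppose that $k$ is infinite.*

1. *There is an admissible quartic if and only if one of the following holds.*
   - (a) *The line $T$ is not a bitangent, and $J(k)[2]\neq0$.*
   - (b) *The line $T$ is a bitangent, and $B$ has another bitangent defined over $k$.*
2. *There is an admissible cubic if and only if $B$ is given by $\det M=0$ for a symmetric $4\times4$ matrix $M$ of linear forms over $k$ such that the quadric cone $M(Q)$ has a smooth $k$-point.*

*The conditions are also necessary over finite fields.*

The proof lists all admissible quartics. Over an algebraically closed field they form 63 rational one-parameter families, or 27 if $T$ is a bitangent. This confirms the dimension predicted in [FvL14, Remark 6.8]. In general, none of the families is defined over $k$.

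**Corollary 1.2.** *Order the smooth integral quartic forms vanishing at $Q=(0:0:1)$ by the largest absolute value of their coefficients. Those with an admissible cubic or quartic over $\mathbb Q$ have density zero.*

The formulas for the quartics remain useful when the curves they define are reducible. They give a criterion in one of the cases excluded in [Shr26].

**Proposition 1.3.** *If $B$ has a $k$-rational hyperflex and $J(k)[2]\ne0$, then $X$ is unirational.*

One could try to repair the method by allowing curves of any degree $d$ with multiplicity $d-1$ at $Q$. Our second main theorem rules this out at a general hyperflex. It also applies in degree 1.

**Theorem 1.4.** *Suppose that $k$ has characteristic zero. Consider either of the following situations.*

- (a) *The surface $X$ is a del Pezzo surface of degree 2, the point $Q\in B(k)$ is a hyperflex, and $t\colon X\dashrightarrow\mathbb P^1$ is induced by projection from $Q$.*
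- (b) *The surface $X$ is a del Pezzo surface of degree 1, the curve $B$ is the fixed curve of its Bertini involution, and $t$ is its anticanonical pencil.*

*Assume that the Jacobian of $B$ has no $k$-point of order 2, and that $B$ has no closed point of degree at most 2, apart from $Q$ in case (a). Let $\Gamma\subset X$ be a geometrically integral curve of geometric genus zero on which $t$ is non-constant. Then $k(\Gamma)$ cannot be obtained from $k(t)$ by a tower of quadratic extensions.*

**Corollary 1.5.** *In case (a), if $\pi(\Gamma)$ has degree $d$, then its multiplicity at $Q$ is at most $d-3$.*

These results do not settle the unirationality problem. We leave open the hyperflexes with $J(k)[2]=0$ and the general fixed point of an involution. Theorem 1.4 limits a method and does not show that any surface fails to be unirational.

The relation between contact curves, points of order two and theta characteristics is classical, going back to Hesse; see [Dol12, Sections 4.1 and 6.1]. The descent uses the usual 2-descent map. Proposition 1.3 rests on a theorem of Kollár and Mella [KM17].

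Section 2 collects preliminaries, and Section 3 proves Theorem 1.1 and Corollary 1.2. Sections 4 and 5 prove Proposition 1.3 and Theorem 1.4. Section 6 gives examples.

## 2. Del Pezzo surfaces of degree two

Write $X$ as $w^2=F(x,y,z)$ in $\mathbb P(1,1,1,2)$, with $Q=(0:0:1)$ and with $T$ given by $y=0$. Let $K$ be the canonical class of $B$. The plane curves of degree $n$ cut out the complete system $|nK|$. Since $B$ has a rational point, $J(k)=\operatorname{Pic}^0B$. Only finitely many tangent lines of $B$ pass through $Q$ [Har77, Theorem IV.3.9].

If a curve over $k$ has only even intersection multiplicities with $B$, then it cuts out $2\mathfrak a$ for a divisor $\mathfrak a$ defined over $k$. This includes imperfect fields, as degrees of inseparability are odd.

**Lemma 2.1.** *Let $C$ be admissible. There is no relation $UG_1^2F=G_2^2$ on $C$, where $U,G_1,G_2$ are forms over $\overline k$, with $U(Q)\ne0$ and $G_1$ not identically zero on $C$.*

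*Proof.* The curve $C$ has at least two smooth branches at $Q$, with distinct tangents. On a branch not tangent to $T$, the form $F$ has order one. The two sides would have orders of different parity. □

We use two published results.

**Lemma 2.2** ([Bea00, Proposition 4.2]; see also [Dol12, Section 4.1]). *Let $\theta$ be a non-effective divisor class over $k$ with $2\theta=K$. Then $\mathcal O_B(K+\theta)$ is the cokernel of a symmetric matrix $M\colon\mathcal O_{\mathbb P^2}(-1)^4\to\mathcal O_{\mathbb P^2}^4$ over $k$ whose determinant defines $B$. Every symmetric matrix of linear forms whose determinant defines $B$ arises in this way. For $0\ne u\in k^4$, the cubic $u^{\mathsf T}\operatorname{adj}(M)u$ cuts out twice the divisor of the corresponding section of $K+\theta$.*

**Lemma 2.3** ([KM17, Corollary 8]). *A smooth conic bundle surface over $\mathbb P^1_k$ with at most seven singular geometric fibres is unirational if it has a $k$-point.*

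## 3. Proof of the first main theorem

### 3.1. The quartics attached to a point of order two

Let $\eta\in J(k)$ have order 2. Since $B$ is not hyperelliptic, $|K+\eta|$ is a pencil without base points. Choose a basis $s_1,s_2$ of sections with $s_1(Q)=0$. Let $q_1,q_2,q_3$ be the quadratic forms restricting to $s_1^2,s_1s_2,s_2^2$. They have no common zero on $B$, and hence no common factor.

The quartic $q_2^2-q_1q_3$ vanishes on $B$. It is not zero, since otherwise $q_1$ would be a square over $\overline k$, giving $\eta=0$. Thus
$$F=\kappa(q_2^2-q_1q_3),\qquad \kappa\in k^*.$$

Smoothness of $B$ shows that $q_1$ is smooth at $Q$ with tangent $T$. After scaling the $q_i$ by a common constant, translating $z$ by a linear form in $x,y$, and scaling $y$, we have
$$q_1=2yz+a_1,\qquad q_2=mz+a_2,\qquad q_3=z^2+a_3,$$
with $m,a_i\in k[x,y]$.

For a parameter $v$, put $q(v)=v^2q_1-2vq_2+q_3$ and define
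$$
\begin{aligned}
r&=z+v^2y-vm, & D_v&=r^2-q(v),\\
n&=m-2vy, & b&=q_2-vq_1-nr.
\end{aligned}
$$
The forms $b$ and $D_v$ do not involve $z$. Explicitly,
$$D_v=(v^2y-vm)^2-(v^2a_1-2va_2+a_3).\tag{1}$$

Let $C_{\eta,v}$ be the quartic defined by
$$h_v=b^2+(q_1-n^2)D_v=2yD_v\,z+e_v,\qquad e_v=b^2+(a_1-n^2)D_v.\tag{2}$$
Expanding $F/\kappa=(nr+b)^2-q_1(r^2-D_v)$ gives
$$F/\kappa=h_v+n^2D_v+2nrb-(q_1-n^2)r^2.\tag{3}$$
After multiplication by $D_v$, this becomes
$$D_vF/\kappa=(nD_v+rb)^2-q(v)h_v.\tag{4}$$
As $q(v)$ restricts to $(s_2-vs_1)^2$, the form $h_v$ cuts out an even divisor on $B$ whenever it is non-zero.

Let $m_0=m(1,0)$ and $\alpha_i=a_i(1,0)$, and put
$$\beta=m_0^2-\alpha_1,\qquad \varepsilon=\alpha_2^2+\beta\alpha_3.$$
Then $b(1,0)=\alpha_2+\beta v$, and substitution gives
$$D_v(1,0)=\beta v^2+2\alpha_2v-\alpha_3,\qquad e_v(1,0)=\varepsilon,\tag{5}$$
$$F|_T=\kappa x^2\bigl(\beta z^2+2m_0\alpha_2xz+(\alpha_2^2-\alpha_1\alpha_3)x^2\bigr).\tag{6}$$

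**Lemma 3.1.** *The binary sextic $\det(\lambda^2q_1-2\lambda\mu q_2+\mu^2q_3)$ is squarefree. For all but finitely many $v$, the form $yD_v$ is squarefree and $D_v$ is coprime to $e_v$.*

*Proof.* We may work over $\overline k$. For the first statement, change the basis $s_1,s_2$ so that a given root of the sextic corresponds to $q_1$. This conic is not a double line, since $\eta\ne0$. At its singular point $q_2$ does not vanish, since $B$ is smooth. The derivative of the determinant at the root is a non-zero multiple of this value of $q_2$. So the root is simple.

Return to the original basis. Since $q(v)=r^2-D_v$, we have $\det D_v=\det q(v)$. Hence $D_v$ is squarefree for almost all $v$.

No linear form divides infinitely many $D_v$. Indeed, it would divide the coefficient $y^2$ of $v^4$ in (1). Then (5) would give $\beta=\alpha_2=\alpha_3=0$, and (6) would give $T\subset B$.

A common linear factor of $D_v$ and $e_v$ divides $b$. By (3), the restriction of $F$ to the corresponding line is divisible by $r^2$. This line is therefore one of the finitely many tangents through $Q$. Each of them, and also $T$, divides only finitely many $D_v$. □

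**Lemma 3.2.** *We have $\varepsilon\ne0$ if and only if either $T$ is not a bitangent, or $\eta$ is the difference of the theta characteristics of $T$ and another bitangent defined over $k$.*

*Proof.* The quadratic form in parentheses in (6) has discriminant $4\alpha_1\varepsilon$. So $T$ is a bitangent exactly when $\alpha_1\varepsilon=0$.

If $\alpha_1=0$, then $\varepsilon$ is the resultant of $m_0z+\alpha_2x$ and $z^2+\alpha_3x^2$. It is non-zero, because $q_1,q_2,q_3$ have no common zero. Thus, when $T$ is a bitangent, $\varepsilon\neq0$ is equivalent to $\alpha_1=0$, that is, to $y\mid q_1$.

If $y\mid q_1$, then $q_1/y$ defines the required second bitangent. Conversely, suppose that $\eta$ is such a difference. The contact divisors of the two bitangents add up to a member of $|K+\eta|$ containing $Q$. This member is the divisor of $s_1$, so $y\mid q_1$. □

**Proposition 3.3.** *Every admissible quartic equals $C_{\eta,v}$ for some $\eta\in J(k)$ of order 2 and some $v\in k$.*

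*Proof.* Let $C\colon h=0$ be admissible, cutting out $2\mathfrak a$ on $B$. Put $\eta=[\mathfrak a]-2K\in J(k)[2]$.

If $\eta=0$, then $h=cG^2+\lambda F$ for a quadratic form $G$. As $C$ is reduced, $\lambda\ne0$, contradicting Lemma 2.1. So $\eta$ has order 2, and we use the notation above.

The multiplication map
$$H^0(K)\otimes H^0(K+\eta)\to H^0(2K+\eta)$$
has kernel $H^0(-\eta)=0$ by the base-point-free pencil trick. Both sides have dimension 6. Hence $\mathfrak a$ is the divisor of $l_1s_1+l_2s_2$ for linear forms $l_1,l_2$. After scaling $h$,
$$h=l_1^2q_1+2l_1l_2q_2+l_2^2q_3+\lambda(q_1q_3-q_2^2).$$
In matrix form this reads
$$h=\ell^{\mathsf T}\operatorname{adj}(A)\ell+\lambda\det A,\qquad A=\begin{pmatrix}q_1&q_2\\q_2&q_3\end{pmatrix},\quad \ell=\begin{pmatrix}l_2\\-l_1\end{pmatrix}.$$

For any symmetric $2\times2$ matrix $N$ and any vector $e$, we have
$$(e^{\mathsf T}Ne)\bigl(\ell^{\mathsf T}\operatorname{adj}(N)\ell\bigr)=\det(\ell,Ne)^2+(e^{\mathsf T}\ell)^2\det N.\tag{7}$$
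If $\lambda=0$, then $l_1\ne0$ by irreducibility, and (7) with $N=A$ and $e=(0,1)^{\mathsf T}$ contradicts Lemma 2.1. Thus $\lambda\ne0$, and $h=\lambda\det A'$ with $A'=A+\lambda^{-1}\ell\ell^{\mathsf T}$.

On $C$ we have $\det A=-\lambda^{-1}\ell^{\mathsf T}\operatorname{adj}(A')\ell$. If $A'(Q)\ne0$, choose $e$ with $e^{\mathsf T}A'(Q)e\neq0$. Then (7) with $N=A'$ again contradicts Lemma 2.1. So $A'(Q)=0$.

Since $A(Q)=\operatorname{diag}(0,1)$, it follows that
$$A'=A-\ell'\ell'^{\mathsf T},\qquad \ell'=(t_2,\ z+t_1)^{\mathsf T},$$
with linear forms $t_1,t_2\in k[x,y]$. The coefficient of $z^2$ in $\det A'$ is $-4yt_1-(m-t_2)^2$. It vanishes because $Q$ is a triple point. Hence $t_2=m-2vy$ and $t_1=-v^2y$ for some $v\in k$.

In the basis $(1,0),(-v,1)$, the matrix $A'$ becomes
$$\begin{pmatrix}q_1-n^2&b\\b&-D_v\end{pmatrix}.$$
Its determinant is $-h_v$. □

*Proof of Theorem 1.1(1).* By (2), the curve $C_{\eta,v}$ is admissible exactly when $yD_v$ is squarefree and coprime to $e_v$. By (5) and Lemma 3.1, this never happens if $\varepsilon=0$, and happens for almost all $v$ if $\varepsilon\ne0$. Now apply Lemma 3.2 and Proposition 3.3. □

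### 3.2. Cubics

Let $M$ be as in Lemma 2.2. For $p\in B(\overline k)$, the matrix $M(p)$ has rank 3. If $e$ spans its kernel, then $e^{\mathsf T}Me$ is an equation of the tangent at $p$. Both facts follow by differentiating $\det M$. Let $e_0$ span the kernel of $M(Q)$.

*Proof of Theorem 1.1(2).* Let $h=0$ be an admissible cubic cutting out $2\mathfrak a$. Then $\theta=[\mathfrak a]-K$ satisfies $2\theta=K$.

Suppose that $\theta$ is effective, with bitangent $l=0$. Then $lh=cG^2+\lambda F$ for a quadratic form $G$. Irreducibility of $h$ gives $\lambda\ne0$, contradicting Lemma 2.1. So Lemma 2.2 applies, and $h$ is proportional to $\det(M|_H)$ for a hyperplane $H=u^\perp\subset k^4$.

Since $h(Q)=0$, we have $e_0\in H$. If $M(Q)|_H$ had rank 2, the linear term of $h$ at $Q$ would be a non-zero multiple of $e_0^{\mathsf T}Me_0$. So it has rank 1. Thus $H$ is tangent to the cone $M(Q)$ along a line defined over $k$, and the cone has a smooth $k$-point.

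Conversely, suppose that $k$ is infinite and the cone has a smooth $k$-point. Then it contains infinitely many lines $\Lambda$ over $k$. For each of them, let $H$ be the tangent plane along $\Lambda$, and put $h=\det(M|_H)$. By Lemma 2.2, this cubic has even contact with $B$. Writing $M=xM_1+yM_2+zM(Q)$, we get
$$h=cz\det\bigl((xM_1+yM_2)|_\Lambda\bigr)+h_3(x,y),\qquad c\ne0.\tag{8}$$
We show that $h$ is admissible for all but finitely many $\Lambda$.

The discriminant of the quadratic form in (8) is a non-zero multiple of the resultant of $M_1|_\Lambda$ and $M_2|_\Lambda$. It vanishes only if $\Lambda$ contains a base point $e$ of the net of quadrics $M$. Such an $e$ is in the kernel of no $M(p)$, by the description of the tangents above. Hence the base points are transversal intersections of three quadrics, and $e_0$ is not among them. They exclude finitely many $\Lambda$. For the other lines, $Q$ is an ordinary double point.

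If this nodal cubic is geometrically reducible, then by (8) it contains a line $L$ through $Q$. Let $N$ be the value of $M$ at another point of $L$. Then $N|_\Lambda$ and $N|_H$ are both degenerate.

It follows that some non-zero $e\in\Lambda$ is $N$-orthogonal to $H$. Indeed, either a kernel vector of $N|_\Lambda$ has this property, or $\det(N|_H)=0$ forces $N|_\Lambda=0$, in which case only one linear condition on $e$ remains. Now $Ne$ and $M(Q)e$ both lie in the one-dimensional space $H^\perp$.

If $e$ is proportional to $e_0$, then $L=T$. We have $Ne_0\ne0$ since $T\not\subset B$, so $H=(Ne_0)^\perp$ is determined. Otherwise $M(p)e=0$ for some $p\in L$ other than $Q$. Since $e^{\mathsf T}M(Q)e=0$, the tangent to $B$ at $p$ passes through $Q$. There are finitely many such $p$, and each determines $\Lambda=\langle e_0,e\rangle$. □

*Proof of Corollary 1.2.* Over the space of smooth quartics, the points of order 2 and the even theta characteristics form covers of degrees 63 and 36. They are geometrically irreducible, since the monodromy group is $\mathrm{Sp}_6(\mathbb F_2)$ [Har79].

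They remain so over the space of pairs $(B,Q)$, as $B$ is connected. They also remain so when $Q$ is fixed, as $\mathrm{GL}_3$ acts transitively on $\mathbb P^2$ with connected stabiliser. By Theorem 1.1, an admissible curve gives a rational point on one of the two covers. The forms concerned therefore lie in a thin set, which has density zero [Ser08, Section 3.4]. □

## 4. A conic bundle

Keep the notation of Section 3.1. We make no assumption on $\varepsilon$, and $k$ may be finite.

**Proposition 4.1.** *The surface $X$ is dominated by a smooth conic bundle $Z\to\mathbb P^1$ with six singular geometric fibres, whose fibre at infinity is*
$$u^2=\kappa\bigl((y'-m_0x)^2-\alpha_1x^2\bigr).\tag{9}$$
*If this conic has a $k$-point, then $X$ is unirational.*

*Proof.* Over the $v$-line, define $Z$ by $u^2=\kappa D_v(x,y)$. Near infinity put $s=1/v$ and $y=sy'$, and rescale $u$ by $s$. The binary form becomes
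$$s^2D_{1/s}(x,sy')=(y'-m)^2-a_1+2sa_2-s^2a_3,$$
with $m$ and the $a_i$ evaluated at $(x,sy')$. Setting $s=0$ gives (9).

The discriminants in the two charts are $\det q(v)$ and $s^6\det q(1/s)$. By Lemma 3.1, the surface $Z$ is smooth and has six singular geometric fibres.

Identity (4) shows that
$$z=-\frac{e_v}{2yD_v},\qquad w=\frac{u\,(nD_v+rb)}{D_v}$$
defines a rational map $Z\dashrightarrow X$. For almost all $v$, the image of the fibre in $\mathbb P^2$ is the graph of $z/y=-e_v/(2y^2D_v)$ over the pencil of lines through $Q$. By Lemma 3.1, this function has poles at the roots of $D_v$. We saw in the proof of that lemma that no root is shared by infinitely many $D_v$. So infinitely many distinct graphs occur, and the map is dominant.

The last statement follows from Lemma 2.3. □

*Proof of Proposition 1.3.* Take $Q$ to be the hyperflex. By (6), we have $\beta=0$, so $\alpha_1=m_0^2$. The conic (9) then contains the point $(x:y':u)=(1:0:0)$. □

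## 5. Proof of the second main theorem

Assume the hypotheses of Theorem 1.4. In both cases, the part of $X$ over the affine $t$-line is a smooth surface
$$w^2=f(t,z),$$
where $f\in k[t,z]$ is monic and cubic in $z$. The curve $f=0$ is the corresponding part of $B$, and is smooth and geometrically integral. Let $E$ be the elliptic curve over $k(t)$ with this equation.

Its minimal model is a rational elliptic surface whose fibres at finite $t$ are geometrically irreducible. In case (a), we can write $f=z^3+a(t)z+c(t)$ with $\deg a\le2$ and $\deg c=4$. The fibre at infinity then has type IV, and $B\to\mathbb P^1$ is totally ramified at $Q$.

Suppose, for a contradiction, that
$$k(t)=K_0\subset K_1\subset\dots\subset K_N=k(\Gamma)$$
is a tower of quadratic extensions. Each $K_i$ has genus zero and constant field $k$, so each step is branched along a divisor of degree 2. Let $S$ consist of $\infty$ and the images in $\mathbb P^1$ of these branch points. Every point of $S$ has degree at most 2.

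**Lemma 5.1.** *The curve $B$ has exactly one closed point above each point of $S$. The fibres of the elliptic surface over $S$ are smooth, apart from the fibre at infinity in case (a).*

*Proof.* The map $B\to\mathbb P^1$ has degree 3. If there were two points above a point of $S$, one would be unramified with the same residue field. It would be a point of degree at most 2, and different from $Q$ in case (a).

A singular fibre gives a multiple root of a cubic. This root lies in the residue field, and again gives a point of degree at most 2. Only $Q$ in case (a) is allowed. □

### 5.1. The descent

Since $[K_i:K_0]$ is a power of 2, the algebra $L_i=K_i[z]/(f)$ is a field. Write $\vartheta$ for the image of $z$. Let $V_i\subset L_i^*/L_i^{*2}$ consist of the classes that have square norm to $K_i$ and even valuation at every place not above $S$.

**Lemma 5.2.** *Every $V_i$ is trivial.*

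*Proof.* Let $g$ represent a class in $V_0$. Above a point of $S$ there is a single place, of residue degree 1 or 3. Since the norm of $g$ is a square, $g$ has even valuation there too. Thus $\operatorname{div}g=2\mathfrak b$.

The class of $\mathfrak b$ is killed by 2, so it is trivial. Hence $g$ is a square times a constant $c$. The norm condition makes $c^3$, and therefore $c$, a square. This proves the case $i=0$.

Suppose that $V_i$ is trivial, and let $g$ represent a class in $V_{i+1}$. Its norm to $L_i$ represents a class in $V_i$, so it is a square. By Hilbert's Theorem 90, the class of $g$ is represented by some $g_0\in L_i^*$.

The element $\nu=N_{L_i/K_i}(g_0)$ is a square in $K_{i+1}$. So $\nu g_0$ also represents the class of $g$, and its norm to $K_i$ is $\nu^4$. Its valuations outside $S$ are even, because $L_{i+1}/L_i$ is unramified there. It therefore represents a class in $V_i$, and is a square. □

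**Lemma 5.3.** *The group $E(K_N)$ is finite.*

*Proof.* The polynomial $f$ stays irreducible over $\overline kK_N$. Thus $E$ has no point of order 2 over that field, and in particular is not constant over it. By the Lang–Néron theorem [LN59], the group $E(K_N)$ is finitely generated.

The descent map $(z_0,w_0)\mapsto z_0-\vartheta$ embeds $E(K_N)/2E(K_N)$ into $L_N^*/L_N^{*2}$ [Cas91, §15]. We claim that its image lies in $V_N$. The norm of $z_0-\vartheta$ is $w_0^2$.

Let $\mathcal O\subset K_N$ be the valuation ring of a place not above $S$. If $z_0$ has a pole there, the pole has even order, and so do the poles of $z_0-\vartheta$ above it.

Suppose that $z_0\in\mathcal O$. The ring $\mathcal O[\vartheta]$ is integrally closed, since $B$ is smooth and $\mathcal O$ is unramified over $k[t]$. Moreover,
$$\mathcal O[\vartheta]/(z_0-\vartheta)\cong\mathcal O/(w_0^2).$$
So $z_0-\vartheta$ vanishes at no more than one place above $\mathcal O$, and its order there is twice that of $w_0$. This proves the claim.

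By Lemma 5.2, we have $E(K_N)=2E(K_N)$. A finitely generated group with this property is finite. □

### 5.2. Torsion

*Proof of Theorem 1.4.* The generic point of $\Gamma$ is a non-zero point $\sigma\in E(K_N)$. By Lemma 5.3 it has finite order. On the minimal elliptic surface over $\overline kK_N$, Shioda's height formula [Shi90, Theorem 8.6] gives
$$0=2\chi+2(\sigma\cdot O)-\sum_p\operatorname{contr}_p(\sigma),\qquad 12\chi=\sum_p e_p,$$
where $O$ is the zero section and $e_p$ is the Euler number of the fibre at $p$.

By Lemma 5.1, the tower is unramified at every irreducible singular fibre. Such fibres exist, since their Euler numbers on the original surface add up to 8 in case (a) and 12 in case (b). The fibres above them contribute zero.

The only other singular fibres lie above infinity in case (a). The ramification indices there are powers of 2, so these fibres have type IV or IV$^*$. Their contributions are at most $2/3$ and $4/3$ respectively, which equals $e_p/6$ in both cases.

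Hence $\sum_p\operatorname{contr}_p(\sigma)<2\chi$. As $\sigma\cdot O\ge0$, this is a contradiction. □

*Proof of Corollary 1.5.* Let $C=\pi(\Gamma)$. If $C$ has multiplicity at least $d-2$ at $Q$, then both steps in $k(t)\subset k(C)\subset k(\Gamma)$ have degree at most 2. This contradicts Theorem 1.4. □

## 6. Examples

*Example 6.1.* The three surfaces treated by a computer search in [FvL14] have branch curves
$$(x^2+y^2)^2+y^3z-yz^3=0,\qquad x^4+y^3z-yz^3=0$$
over $\mathbb F_3$, and $x^4+y^4+z^4=0$ over $\mathbb F_9$. For the first two, $y=0$ is a hyperflex line and $z=0$ is another bitangent. For the third, the four lines $y=\zeta z$ with $\zeta^4=-1$ are rational hyperflex lines. Proposition 1.3 therefore proves the unirationality of all three at once.

*Example 6.2.* Let $X$ be the surface $w^2=yz^3+5(x^4+y^4)$ over $\mathbb Q$. Then $Q$ is a hyperflex. The substitution $z=5^{1/3}z'$ gives $B$ good reduction over $\mathbb Q_5^{\mathrm{nr}}(5^{1/3})$.

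Inertia acts on the reduction through an automorphism $\rho$ of order 3 with quotient $\mathbb P^1$. So $1+\rho+\rho^2=0$ on its Jacobian, and $\rho$ fixes no point of order 2. As reduction is injective on 2-torsion, $J(\mathbb Q)[2]=0$. The only rational theta characteristic is then the effective one, $2Q$. By Theorem 1.1, there is no admissible curve of either degree.

*Example 6.3.* Let $k_0$ have characteristic zero, and let $F_0$ be a quartic form over $k_0$ with a hyperflex at $Q$ and tangent $y=0$. Over $k=k_0(s)$, take $F=F_0+sy^4$.

The coordinate ring of $B\setminus\{Q\}$ is a localisation of $k_0[x,z]$. Hence $\operatorname{Pic}B=\mathbb Z[Q]$ and $J(k)=0$. A closed point of degree $e\le2$ is linearly equivalent to $eQ$, so it equals $Q$, because $B$ is not hyperelliptic. Theorem 1.4(a) therefore applies. This includes the generic quartic with a marked hyperflex.

*Example 6.4.* Let $p\ge5$ be prime, and let $a,c\in\mathbb Z[x,y]$ be forms of degrees 4 and 6. Suppose that $c$ is squarefree modulo $p$ and has no factor of degree at most 2 there. One may take $p=5$ and $c=x^6+x^3y^3+y^6$. Consider the del Pezzo surface of degree 1
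$$w^2=z^3+p\,a(x,y)z+p\,c(x,y).$$

Let $(x:y)$ have primitive integral coordinates in an extension of $\mathbb Q_p$ of degree at most 2. Then $c(x,y)$ is a unit. Every root of the cubic has one third of the valuation of $p$, so none lies in that extension. Thus $B$ has no point of degree at most 2. The inertia argument of Example 6.2 shows that its Jacobian has no $\mathbb Q_p$-point of order 2.

Theorem 1.4(b) therefore applies over both $\mathbb Q$ and $\mathbb Q_p$. In particular, the anticanonical pencils of these surfaces have no bisection of genus zero.
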